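\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Homeomorphic duals and inequivalent $C^*$-algebras]
{Nilpotent Lie groups with homeomorphic duals and inequivalent $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

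\begin{abstract}
We construct a continuum of simply connected nilpotent Lie groups which have homeomorphic unitary duals, but no two of which have Morita equivalent $C^*$-algebras. This answers a question of I.~and D.~Belti\c t\u a. The algebras are separated by comparing two rates at which the trace becomes unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group. Theorems of Kirillov and Brown identify the unitary dual $\hat G$, as a topological space, with the space of coadjoint orbits \cite{Kir,Brown}. It is much harder to describe $C^*(G)$, and so one would like to know how much of it is fixed by $\hat G$. Belti\c t\u a and Belti\c t\u a proved that a nilpotent Lie group of dimension at most five is determined, among exponential groups, by the Morita equivalence class of its $C^*$-algebra \cite{BB21}, and that a Heisenberg group is determined, among all simply connected Lie groups, by its dual alone \cite[Theorem~1.1]{BB25}. They also found non-isomorphic seven-dimensional nilpotent groups with homeomorphic duals \cite[Example~4.7]{BB25}. This led them to ask whether there are nilpotent Lie groups whose duals are homeomorphic but whose $C^*$-algebras are not Morita equivalent, or at least not isomorphic \cite[Problem~6.1]{BB25}.

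In this paper we show that there are. To each real $r\times r$ matrix $T$ we attach a nilpotent Lie group $G_T$ of dimension $2r+6$ (see Definition~\ref{defn-GT}). For fixed $r\geq 3$ and diagonal $T$ with distinct entries, all the duals $\hat G_T$ are homeomorphic, whereas two of the $C^*$-algebras are Morita equivalent only when the groups are isomorphic (see Theorem~\ref{thm-main}). So a single topological space is the dual of an $(r-2)$-parameter family of groups with inequivalent $C^*$-algebras. There is a continuum of examples in dimension $12$, and in dimension $16$ there is a continuum whose members even have the same coadjoint orbits (see Corollary~\ref{cor-continuum}). We end with a pair of two-step examples, which are separated by a different, $K$-theoretic argument (see Proposition~\ref{prop-twostep}).

The main argument grows out of Clark and an Huef's theorem that a principal groupoid is integrable exactly when its $C^*$-algebra has bounded trace \cite[Theorem~4.4]{CaH}. Their proof estimates a trace by the time that an orbit spends in a compact set, and obtains orthogonal vectors from widely separated returns of the orbit. We apply these two tools to actions which are not integrable, and keep track of how fast the time spent grows. A single rate of growth can be altered by a homeomorphism of the dual. Our groups have sequences of representations whose traces grow at different rates near two different limits, and a suitable quotient of powers of these rates cannot be altered. Palis's modulus for saddle connections \cite{Palis} comes from a similar elimination.

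The asymptotics of traces along sequences in the dual of a nilpotent group were studied by Ludwig \cite{Lud}. The integer-valued multiplicities which they determine are related to $k$-times convergence of orbits in \cite{AKLSS} and, for transformation groups, in \cite{AD,AaH}. We describe limit sets by translating and rescaling polynomials, as is done for threadlike groups in \cite{ALS}. The new step is to extract from the infinite multiplicities a real-valued Morita invariant (see Proposition~\ref{prop-invariant}).

\section{Preliminaries}

Let $A$ be a separable $C^*$-algebra and let $\K$ be the algebra of compact operators on $\ell^2$. We identify the spectrum of $A^s:=A\otimes\K$ with $\hat A$, and write $\pi$ for $\pi\otimes\mathrm{id}$. Separable algebras $A$ and $A'$ are Morita equivalent if and only if there is an isomorphism $\theta:A^s\to (A')^s$ \cite{BGR}. Such a $\theta$ induces a homeomorphism $\hat\theta$ of the spectra, and
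\begin{equation}\label{eq-transport}
\tr\big(\hat\theta(\pi)(\theta(a))\big)=\tr(\pi(a))\quad\text{for $\pi\in\hat A$ and positive $a\in A^s$.}
\end{equation}
Let $\B(A)$ be the set of $\pi\in\hat A$ such that $\pi(a)\neq0$ for some positive $a\in A^s$ whose trace is bounded on $\hat A$. By \eqref{eq-transport}, $\hat\theta(\B(A))=\B(A')$. The Pedersen ideal $\Ped(B)$ of a $C^*$-algebra $B$ is its smallest dense ideal, and is spanned by its positive elements \cite[Theorem~5.6.1]{Ped}.

Throughout, a vector group $H$ acts by unipotent linear maps on a finite-dimensional real vector space $X$. The orbits are then closed and the stabilisers $H_x$ are linear subspaces. The semidirect product $G=X^*\rtimes H$ is a simply connected nilpotent Lie group, so $C^*(G)$ is liminal, and the Fourier transform identifies $C^*(G)$ with $C_0(X)\rtimes H$. By \cite[Theorem~8.39]{Wil}, inducing characters from the stabilisers gives a continuous open surjection
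\[
\kappa:X\times\hat H\to\hat G
\]
whose fibre through $(x,\chi)$ is $(H\cdot x)\times(\chi+H_x^\perp)$. When $X\times\hat H$ is identified with the dual of the Lie algebra, these fibres are the coadjoint orbits. If $Y\subseteq X$ is closed and invariant, then $\widetilde Y:=\kappa(Y\times\hat H)$ is closed, and its complement is the spectrum of the ideal $C_0(X\setminus Y)\rtimes H$.

For $x\in X$, the regular representation $L^x$ on $L^2(H)$ is given by
\[
L^x(f)\xi(h)=\int_H f(g,h\cdot x)\,\xi(h-g)\,dg\qquad(f\in C_c(H\times X)).
\]
It depends strongly continuously on $x$, commutes with the translations by $H_x$, and weakly contains every $\kappa(x,\chi)$. We call $x$ \emph{free} if $H_x=\{0\}$; then $L^x=\kappa(x,\chi)$ for all $\chi$. As in the proof of \cite[Proposition~4.3]{CaH}, computing the Hilbert--Schmidt norm of the kernel of $L^x(f)$ gives
\begin{equation}\label{eq-trace}
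\tr(L^x(f^**f))=\int_H F(h\cdot x)\,dh,\quad\text{where}\quad F(y)=\int_H|f(g,y)|^2\,dg.
\end{equation}
The same formula holds in $C^*(G)^s$ for matrix-valued $f$, with $|\cdot|$ the Hilbert--Schmidt norm.

A sequence in $\hat G$ \emph{converges properly} to a non-empty set $\Lambda$ if every point of $\Lambda$ is a limit of the sequence and no other point is a cluster point. A sequence of orbits $H\cdot x_k$ \emph{converges} to $Y\subseteq X$ if every point of $Y$ is the limit of a sequence $h_k\cdot x_k$, and no other point is a cluster point of such a sequence. Suppose that the $x_k$ are free. Since $\kappa$ is continuous and open, $L^{x_k}$ converges properly to $\Lambda$ if and only if the orbits $H\cdot x_k$ converge to a non-empty set $Y$ with $\Lambda=\widetilde Y$.

\section{The groups $G_T$ and convergence in their duals}

Let $\Pol$ be the space of real polynomials of degree at most three in a variable $u$, and let $z(q)$ be the coefficient of $u^3$ in $q\in\Pol$. Translating $q$ does not change $z(q)$.

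\begin{defn}\label{defn-GT}
Let $T$ be a real $r\times r$ matrix. Let $H=\R\times\R^r$ act on $X=\Pol\times\R\times\R^r$ by
\[
(u,v)\cdot(q,w,\beta)=\big(q(\cdot+u),\ w,\ \beta+(w-z(q)T)v\big).
\]
We set $G_T=X^*\rtimes H$. This is a four-step nilpotent group of dimension $2r+6$.
\end{defn}

\begin{remarks}\label{rem-GT}
(a) Write $z=z(q)$. The orbit of $x=(q,w,\beta)$ is the product of the set of translates of $q$, the point $w$, and $\beta+\ran(w-zT)$. The stabiliser is $\R\times\ker(w-zT)$ if $q$ is constant, and $\{0\}\times\ker(w-zT)$ otherwise. So $x$ is free if and only if $q$ is non-constant and $\det(w-zT)\neq0$. The free points form a dense open set.

(b) Conjugate matrices give isomorphic groups. So do $T$ and $aT+b$ for real $a\neq0$ and $b$: replace $w$ by $aw+bz$ and $v$ by $v/a$.

(c) The invariant functions $z$ and $w$ define a continuous map $\zeta=(z,w):\hat G_T\to\R^2$. We write $O=\zeta^{-1}(0)$.
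\end{remarks}

\begin{example}
If $T=\diag(t_1,\dots,t_r)$, then the Lie algebra of $G_T$ has a basis $U$, $Y_0$, $Y_1$, $Y_2$, $Z$, $W$, $V_i$, $B_i$ $(1\leq i\leq r)$ in which the non-zero brackets are
\[
[U,Y_0]=Y_1,\quad [U,Y_1]=Y_2,\quad [U,Y_2]=Z,\quad [V_i,B_i]=W-t_iZ.
\]
\end{example}

The topology of the dual does not depend on where the eigenvalues lie.

\begin{prop}\label{prop-homeo}
Let $T$ and $T'$ be diagonal $r\times r$ matrices, each with distinct entries. Then $\hat G_T$ and $\hat G_{T'}$ are homeomorphic.
\end{prop}

\begin{proof}
We may assume that the entries $t_i$ and $t_i'$ are in increasing order. Choose an increasing homeomorphism $\phi$ of $\R$ such that $\phi(t_i)=t_i'$ and $\phi(s)-s$ is bounded. Put $w'=z\phi(w/z)$ if $z\neq0$, and $w'=w$ if $z=0$. Then $|w'-w|$ is at most a constant times $|z|$, so $(z,w)\mapsto(z,w')$ is continuous. Its inverse is obtained from $\phi^{-1}$ in the same way. Since $w=zt_i$ if and only if $w'=zt_i'$, the matrices $w-zT$ and $w'-zT'$ have the same range and the same kernel. By Remarks~\ref{rem-GT}(a), the homeomorphism $(q,w,\beta,\chi)\mapsto(q,w',\beta,\chi)$ carries the fibres of $\kappa$ for $G_T$ onto those for $G_{T'}$.
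\end{proof}

Let $p_T(s)=\det(s-T)$. A \emph{sector} of $T$ is a connected component of the set $\{(z,w):\det(w-zT)\neq0\}$. If $T$ has $n\geq1$ distinct real eigenvalues $t_1<\dots<t_n$, then the lines $w=t_iz$ cut the plane into $2n$ sectors; if it has none, there is one sector. The next lemma shows that the sectors can be recovered from the $C^*$-algebra. Its first part also follows from the results of \cite{AKLSS}; we give a proof along the lines of \cite[\S4]{CaH}.

\begin{lemma}\label{lem-bt}
Let $\B=\B(C^*(G_T))$.
\begin{enumerate}
\item $\B=\{L^x: x\text{ is free}\}$.
\item The connected components of $\B$ are the sets $\B_S=\B\cap\zeta^{-1}(S)$, where $S$ is a sector. The closure of $\B_S$ in $\hat G_T$ is $\zeta^{-1}(\overline S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first check that the action on the free points is integrable. Let $N$ be a compact set of free points. There are $M,\eta>0$ such that, for $(q,w,\beta)\in N$,
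\[
|\beta|\leq M,\quad \max_{0\leq j\leq3}|q^{(j)}(0)|\leq M,\quad \max_{1\leq j\leq3}|q^{(j)}(0)|\geq\eta,\quad |\det(w-zT)|\geq\eta.
\]
Fix $x=(q,w,\beta)\in X$ and suppose that $(u,v)\cdot x\in N$. Then $v$ lies in a set of measure at most $(2M)^r/\eta$, and $u$ lies in one of the sets
\[
E_j=\{u:|q^{(j)}(u)|\leq M\text{ and }|q^{(j+1)}(u)|\geq\eta\},\qquad j=0,1,2.
\]
A non-constant element of $\Pol$ takes each value at most three times, so $E_j$ has measure at most $6M/\eta$. Hence the measure of $\{h:h\cdot x\in N\}$ is bounded independently of $x$. If $f\in C_c(H\times X)$ is supported in $H\times N$, then $f$ is annihilated by $\kappa(x,\chi)$ whenever $x$ is not free, and so $f^**f$ has bounded trace by \eqref{eq-trace}. Given a free point $x$, we can choose $N$ and $f$ so that $L^x(f)\neq0$. Thus $L^x\in\B$.

Now suppose that $x$ is not free, that $a\in C^*(G_T)^s$ is positive, and that $\kappa(x,\chi)(a)\neq0$. Then $L^x(a)\neq0$, so there is a compactly supported unit vector $\xi\in L^2(H,\ell^2)$ with $\alpha:=\langle L^x(a)\xi,\xi\rangle>0$. Fix $l\geq1$. Since $H_x$ is not compact, $\xi$ has $l$ translates $\xi_1,\dots,\xi_l$ by elements of $H_x$ with disjoint supports, and $\langle L^x(a)\xi_j,\xi_j\rangle=\alpha$ for each $j$. Choose free points $x_k\to x$. Then
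\[
\tr(L^{x_k}(a))\geq\sum_{j=1}^l\langle L^{x_k}(a)\xi_j,\xi_j\rangle\to l\alpha.
\]
As $l$ is arbitrary, the trace of $a$ is unbounded. So $\kappa(x,\chi)\notin\B$.

(2) The free points with $(z,w)\in S$ are obtained from a connected open subset of $X$ by deleting the points where $q$ is constant, and these lie in a subspace of codimension three. So they form a connected set, which is dense in $\{x:(z,w)\in\overline S\}$. Both assertions now follow from the continuity of $\kappa$ and $\zeta$.
\end{proof}

In \S\ref{sec-four} we will compute traces along the sequences which converge to sets of the following kind.

\begin{defn}\label{defn-fold}
A \emph{fold} in $\hat G_T$ is a subset $\Lambda$ of $O$ such that
\begin{enumerate}
\item some sequence in $\B(C^*(G_T))$ converges properly to $\Lambda$; and
\item $\Lambda$ is homeomorphic to the disjoint union of $\R^{2r}$ and $[0,\infty)\times\R^{2r+1}$.
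\end{enumerate}
We write $\Lambda_1$ for the first component and $\Lambda_2$ for the second.
\end{defn}

To find the folds we need three facts about cubics with a flat local minimum.

\begin{lemma}\label{lem-cubic}
Let $q_k(u)=b_k+\epsilon_ku^2+z_ku^3$, where $b_k\to b$, $0<\epsilon_k\to0$ and $\delta_k:=z_k\epsilon_k^{-3/2}\to0$.
\begin{enumerate}
\item If $|q_k(u)-b_k|\leq M$, then either $|u|\leq(2M/\epsilon_k)^{1/2}$, or else $z_k\neq0$ and $|u+\epsilon_k/z_k|\leq4M|z_k|/\epsilon_k^2$.
\item The translates $q_k(\cdot+\epsilon_k^{-1/2}s)$ converge in $\Pol$ to the constant $b+s^2$, uniformly for $s$ in bounded sets.
\item If $z_k\neq0$, then $q_k(u-\epsilon_k/z_k)=b_k+(\epsilon_k^2/z_k)u-2\epsilon_ku^2+z_ku^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q_k(u)-b_k=u^2(\epsilon_k+z_ku)$, which gives (3). If $|z_ku|\leq\epsilon_k/2$, then $|q_k(u)-b_k|\geq\epsilon_ku^2/2$. Otherwise $z_k\neq0$ and
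\[
|q_k(u)-b_k|\geq\frac{\epsilon_k^2}{4|z_k|}\,|u+\epsilon_k/z_k|.
\]
This gives (1). The coefficients of the translate in (2) are $b_k+s^2+\delta_ks^3$, $\epsilon_k^{1/2}(2s+3\delta_ks^2)$, $\epsilon_k(1+3\delta_ks)$ and $z_k$.
\end{proof}

\begin{prop}\label{prop-folds}
The folds in $\hat G_T$ are the sets $\Lambda$ with $\Lambda_1=\widetilde Y_1$ and $\Lambda_2=\widetilde Y_2$, where
\[
Y_1=\{(t+cu,0,\beta):t\in\R,\ \beta\in\R^r\},\qquad Y_2=\{(b+\sigma s^2,0,\beta):s\in\R,\ \beta\in\R^r\}
\]
for some $b\in\R$, $c\neq0$ and $\sigma=\pm1$. (The polynomials occurring in $Y_2$ are constants.) A sequence in $\B(C^*(G_T))$ converges properly to this $\Lambda$ if and only if it eventually has the form $L^{x_k}$ for free points
\begin{equation}\label{eq-normal}
\begin{gathered}
x_k=(b_k+\epsilon_ku^2+z_ku^3,\ w_k,\ 0)\quad\text{with}\\
b_k\to b,\qquad (z_k,w_k)\to0,\qquad \sigma\epsilon_k>0,\qquad \epsilon_k^2/z_k\to c.
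\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda$ be a fold, and let $x_k=(q_k,w_k,\beta_k)$ be free points such that $L^{x_k}$ converges properly to $\Lambda$. We may take $\beta_k=0$. Put $z_k=z(q_k)$. Since $\Lambda\subseteq O$, we have $(z_k,w_k)\to0$. The orbits converge to a set $Y_0\times\{0\}\times\R^r$, where $Y_0\subseteq\Pol$ is the limit of the sets of translates of the $q_k$. Let $C\subseteq\R$ be the closed set of constants in $Y_0$.

We claim that $Y_0\setminus C$ contains at most six translation orbits. If it contained seven, then four of them would consist of polynomials unbounded above, or four of polynomials unbounded below. We could then find $y\in\R$ and distinct $Q_1,\dots,Q_4\in Y_0$ with $Q_j(0)=y$ and $Q_j'(0)\neq0$. For large $k$ there would be $u_k^{(j)}$ with $q_k(u_k^{(j)})=y$ and $q_k(\cdot+u_k^{(j)})\to Q_j$. So the non-constant polynomial $q_k$ would take the value $y$ four times, which is impossible.

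By Remarks~\ref{rem-GT}(a), each translation orbit in $Y_0\setminus C$ contributes a closed copy of $\R^{2r}$ to $\Lambda$, and $C$ contributes a closed copy of $C\times\R^{2r+1}$. Comparing dimensions and boundaries with Definition~\ref{defn-fold}(2), we see that $Y_0\setminus C$ is a single orbit and that $C$ is a closed half-line. The map $x\mapsto-x$ commutes with the action, so it is enough to treat $C=[b,\infty)$, which is the case $\sigma=1$.

After translating we may assume that $q_k\to b$. Choose $R_k>0$ so that the absolute values of the coefficients of $s$, $s^2$ and $s^3$ in $P_k(s):=q_k(R_ks)$ add up to $1$. Then $R_k\to\infty$. Let $P$ be the limit of a subsequence of $\{P_k\}$. For each $s$, the translates $q_k(\cdot+R_ks)$ converge along this subsequence to the constant $P(s)$, and so $P(s)\in C$. Thus $P\geq b=P(0)$, and the normalisation forces $P(s)=b+s^2$. Hence $P_k\to b+s^2$, and for large $k$ the polynomial $P_k$ has a local minimum at a point $s_k\to0$. Translating $q_k$ by $R_ks_k$ gives
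\[
q_k(u)=b_k+\epsilon_ku^2+z_ku^3,\qquad b_k\to b,\quad \epsilon_kR_k^2\to1,\quad z_kR_k^3\to0.
\]
So Lemma~\ref{lem-cubic} applies.

Now take $Q\in Y_0\setminus C$ and $u_k$ with $q_k(\cdot+u_k)\to Q$. Choose $M$ with $|q_k(u_k)-b_k|\leq M$. Since $Q$ is not constant, Lemma~\ref{lem-cubic}(2) shows that the second alternative in Lemma~\ref{lem-cubic}(1) holds for all large $k$. Thus $u_k=v_k-\epsilon_k/z_k$, where $\lambda_k:=z_kv_k/\epsilon_k$ satisfies $|\lambda_k|\leq4M\delta_k^2\to0$. By Lemma~\ref{lem-cubic}(3),
\[
q_k'(u_k)=\frac{\epsilon_k^2}{z_k}(1-4\lambda_k+3\lambda_k^2)\quad\text{and}\quad q_k''(u_k)=\epsilon_k(6\lambda_k-4).
\]
So $Q$ has degree one, and $\epsilon_k^2/z_k$ converges to its slope $c\neq0$. This shows that $\Lambda$ and $\{x_k\}$ have the stated forms.

Conversely, suppose that \eqref{eq-normal} holds, and again take $\sigma=1$. Then $\epsilon_k\to0$ and $\delta_k=\epsilon_k^{1/2}z_k/\epsilon_k^2\to0$, and the two intervals in Lemma~\ref{lem-cubic}(1) are described by parts (2) and (3) of that lemma. Hence the orbits converge to $Y_1\cup Y_2$. Finally, sequences \eqref{eq-normal} exist for all $b$, $c$ and $\sigma$: choose $(z_k,w_k)\to0$ with $cz_k>0$ and $\det(w_k-z_kT)\neq0$, and put $b_k=b$ and $\epsilon_k=\sigma(cz_k)^{1/2}$.
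\end{proof}

\section{Growth of traces and Morita equivalence}\label{sec-four}

If $T$ has distinct real eigenvalues $t_1<\dots<t_n$, we set
\[
m_i(T)=\max\{|p_T(s)|:t_i\leq s\leq t_{i+1}\}\quad\text{and}\quad m(T)=(m_1(T),\dots,m_{n-1}(T)).
\]

\begin{prop}\label{prop-invariant}
Let $T$ and $T'$ be real $r\times r$ matrices, and suppose that $T$ has $n\geq3$ distinct real eigenvalues. If $C^*(G_T)$ and $C^*(G_{T'})$ are Morita equivalent, then $T'$ has $n$ distinct real eigenvalues, and $m(T')$ is a positive multiple of $m(T)$ or of its reversal.
\end{prop}

The plan is to measure, along a sequence converging to a fold, how fast the trace grows near each of the two components. Formula \eqref{eq-trace} does this for compactly supported functions. An isomorphism need not preserve such functions, but it does preserve Pedersen ideals, and our first lemma extends the computation to these.

\begin{lemma}\label{lem-ped}
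Let $V\subseteq X$ be open and invariant, let $B=(C_0(V)\rtimes H)^s$, and let $\mu$ be an invariant Radon measure on $V$. For each positive $a\in\Ped(B)$ there is a number $\tau_\mu(a)\in[0,\infty)$ with the following property. If $x_k\in V$ are free, $\omega_k>0$, and
\[
\omega_k\int_H F(h\cdot x_k)\,dh\to\int F\,d\mu\quad\text{for all }F\in C_c(V),
\]
then $\omega_k\tr(L^{x_k}(a))\to\tau_\mu(a)$. Moreover, when there is such a sequence, $\tau_\mu(a)=0$ only if $a$ is annihilated by every representation in $\kappa(\supp\mu\times\hat H)$.
\end{lemma}

\begin{proof}
Let $D\subseteq B$ be the dense $*$-subalgebra of finite matrices over $C_c(H\times V)$, with the semi-inner product
\[
\langle f,g\rangle_\mu=\int_V\int_H\tr\big(g(h,x)^*f(h,x)\big)\,dh\,d\mu(x).
\]
Left convolution extends to a representation $\rho$ of $B$ on the completion of $D$. Indeed, since $\mu$ is invariant, the substitution $x=h\cdot y$ identifies it with a multiple of $\int^\oplus L^y\,d\mu(y)$.

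Write $\tau_k=\omega_k\tr\circ L^{x_k}$. By \eqref{eq-trace} and polarisation, $\tau_k(g^*f)\to\langle f,g\rangle_\mu$ for $f,g\in D$. For $d\in B$ we have
\[
|\tau_k(g^*df)|\leq\|d\|\,\tau_k(f^*f)^{1/2}\tau_k(g^*g)^{1/2}.
\]
Approximating $d$ by elements of $D$, we obtain
\begin{equation}\label{eq-gns}
\tau_k(g^*df)\to\langle\rho(d)f,g\rangle_\mu\qquad(f,g\in D,\ d\in B).
\end{equation}
The products $dfg^*d'$ with $d,d'\in B$ and $f,g\in D$ span a dense ideal, which must contain $\Ped(B)$. Since $\tau_k(dfg^*d')=\tau_k(g^*d'df)$, it follows from \eqref{eq-gns} that $\tau_k(a)$ converges to a finite limit which depends only on $a$ and $\mu$.

For $f\in D$ we have $\tau_k(f^*af)\leq\|f\|^2\tau_k(a)$. So if the limit is zero, then $\rho(a)=0$ by \eqref{eq-gns}. Then $L^y(a)=0$ for $\mu$-almost every $y$, and hence, by strong continuity, for every $y\in\supp\mu$. Since $L^y$ weakly contains $\kappa(y,\chi)$, the last assertion follows.
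\end{proof}

\begin{lemma}\label{lem-rates}
Let $\Lambda$ be a fold in $\hat G_T$, and let $J$ be the ideal of $C^*(G_T)^s$ with spectrum $\hat G_T\setminus\Lambda_2$. Let $a_1\in\Ped(J)$ and $a_2\in\Ped(C^*(G_T)^s)$ be positive, and suppose that $a_i$ does not vanish identically on $\Lambda_i$ for $i=1,2$. Then there is $\gamma>0$ such that
\begin{equation}\label{eq-phi}
\Phi(\pi_k):=\frac{\tr(\pi_k(a_2))^{4r}}{\tr(\pi_k(a_1))^{4r+1}}=(\gamma+o(1))\,|p_T(w_k/z_k)|
\end{equation}
for every sequence $\{\pi_k\}$ in $\B(C^*(G_T))$ which converges properly to $\Lambda$, where $(z_k,w_k)=\zeta(\pi_k)$.
\end{lemma}

\begin{proof}
Use the notation of Proposition~\ref{prop-folds}, so that $\pi_k=L^{x_k}$ with $x_k=(q_k,w_k,0)$ as in \eqref{eq-normal}. As before, we may assume that $\sigma=1$. Put
\[
\Delta_k=|\det(w_k-z_kT)|=|z_k|^r\,|p_T(w_k/z_k)|.
\]
Let $F\in C_c(X)$ and set $\bar F(q,w)=\int F(q,w,\beta)\,d\beta$. Changing variables in the integral over $v$ gives
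\begin{equation}\label{eq-orbit}
\Delta_k\int_HF(h\cdot x_k)\,dh=\int_\R\bar F(q_k(\cdot+u),w_k)\,du.
\end{equation}
Choose $M$ such that $|q(0)-b_k|\leq M$ for all $(q,w)\in\supp\bar F$ and all $k$. Then the last integrand vanishes outside the two intervals of Lemma~\ref{lem-cubic}(1). The second interval has bounded length and its centre has modulus $\epsilon_k^{-1/2}/|\delta_k|$, so the two are disjoint for large $k$. By Lemma~\ref{lem-cubic}(2) and (3), their contributions to \eqref{eq-orbit} are
\[
\epsilon_k^{-1/2}\Big(\int_\R\bar F(b+s^2,0)\,ds+o(1)\Big)\quad\text{and}\quad\int_\R\bar F(b+cv+cu,0)\,dv+o(1),
\]
respectively; here $b+cv+cu$ is regarded as a polynomial in $u$. If $\supp F$ does not meet $Y_2$, then Lemma~\ref{lem-cubic}(2) shows that the first contribution is exactly zero for large $k$. Also $\epsilon_k^{-1/2}=|cz_k|^{-1/4}(1+o(1))$. So there are invariant Radon measures $\mu_1$ and $\mu_2$, with supports $Y_1$ and $Y_2$ and depending only on $\Lambda$, such that
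\begin{align*}
\Delta_k\int_HF(h\cdot x_k)\,dh&\to\int F\,d\mu_1&&\text{for }F\in C_c(X\setminus Y_2),\\
|z_k|^{1/4}\Delta_k\int_HF(h\cdot x_k)\,dh&\to\int F\,d\mu_2&&\text{for }F\in C_c(X).
\end{align*}
Since $J=(C_0(X\setminus Y_2)\rtimes H)^s$, two applications of Lemma~\ref{lem-ped} give constants $\alpha_1,\alpha_2>0$, independent of the sequence, with
\[
\tr(\pi_k(a_1))=\frac{\alpha_1+o(1)}{\Delta_k}\quad\text{and}\quad\tr(\pi_k(a_2))=\frac{\alpha_2+o(1)}{|z_k|^{1/4}\Delta_k}.
\]
This is \eqref{eq-phi} with $\gamma=\alpha_2^{4r}/\alpha_1^{4r+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-invariant}]
Let $\theta:C^*(G_T)^s\to C^*(G_{T'})^s$ be an isomorphism. We use primes for objects associated to $T'$. Since $\hat\theta(\B)=\B'$, Lemma~\ref{lem-bt}(2) gives a bijection $S\mapsto S'$ between the sectors such that $\hat\theta(\B_S)=\B'_{S'}$. In particular, $T'$ has $n$ distinct real eigenvalues. By the same lemma, $O$ is the intersection of the closures of all the $\B_S$, and two distinct sectors share a boundary ray if and only if the closures of the corresponding components meet outside $O$. So $\hat\theta(O)=O'$, and $S\mapsto S'$ preserves adjacency.

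Fix a fold $\Lambda$ in $\hat G_T$, and choose $a_1$ and $a_2$ as in Lemma~\ref{lem-rates}; this is possible because Pedersen ideals are dense. Then $\Lambda'=\hat\theta(\Lambda)$ is a fold in $\hat G_{T'}$, and $\hat\theta(\Lambda_i)=\Lambda_i'$ because the two components of a fold are not homeomorphic. Thus $\theta(a_1)$ and $\theta(a_2)$ satisfy the hypotheses of Lemma~\ref{lem-rates} for $\Lambda'$. Let $\gamma$ and $\gamma'$ be the constants given by that lemma. By \eqref{eq-transport}, $\Phi'\circ\hat\theta=\Phi$.

Say that a sector $S$ is \emph{admissible} if some sequence in $\B_S$ converges properly to $\Lambda$. In that case, let $\nu(S)\in[0,\infty]$ be the supremum of $\limsup_k\Phi(\pi_k)$ over all such sequences. The bijection $S\mapsto S'$ preserves admissibility, and $\nu'(S')=\nu(S)$.

We now compute $\nu$. Let $c$ be the slope attached to $\Lambda$ in Proposition~\ref{prop-folds}. By that proposition, a sequence in $\B$ converging properly to $\Lambda$ eventually satisfies $cz_k>0$, and every sequence $(z_k,w_k)\to0$ in a sector with $cz_k>0$ arises in this way. So $S$ is admissible exactly when it meets the half-plane $cz>0$, and then \eqref{eq-phi} gives
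\[
\nu(S)=\gamma\sup\{|p_T(w/z)|:(z,w)\in S,\ cz>0\}.
\]
Thus the admissible sectors with $\nu(S)<\infty$ are
\[
S_i=\{(z,w):cz>0,\ t_i<w/z<t_{i+1}\},\qquad1\leq i\leq n-1,
\]
and $\nu(S_i)=\gamma m_i(T)$. Moreover, $S_i$ is adjacent to $S_j$ if and only if $|i-j|=1$. The same description holds for $T'$. The bijection between these two chains of sectors preserves adjacency, so it either preserves or reverses their order. Hence $\gamma'm(T')$ equals $\gamma m(T)$ or its reversal.
\end{proof}

To recover $T$ from $m(T)$ we use a theorem of Davis \cite{Davis}. Suppose that $p$ and $\tilde p$ are real polynomials of degree $r\geq3$, each with $r-1$ distinct real critical points, and that their critical values agree when listed from left to right. Then $\tilde p(s)=p(as+b)$ for some $a>0$ and $b\in\R$. Propositions~\ref{prop-homeo} and~\ref{prop-invariant} now give our main result.

\begin{thm}\label{thm-main}
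Let $r\geq3$, and let $T$ and $T'$ be real diagonal $r\times r$ matrices, each with distinct entries. Then $\hat G_T$ and $\hat G_{T'}$ are homeomorphic, and the following are equivalent.
\begin{enumerate}
\item $C^*(G_T)$ and $C^*(G_{T'})$ are Morita equivalent;
\item $C^*(G_T)$ and $C^*(G_{T'})$ are isomorphic;
\item $G_T$ and $G_{T'}$ are isomorphic;
\item an invertible affine map of $\R$ carries the entries of $T$ onto those of $T'$.
\end{enumerate}
\end{thm}

\begin{proof}
The duals are homeomorphic by Proposition~\ref{prop-homeo}. Remarks~\ref{rem-GT}(b) gives (4) $\Longrightarrow$ (3), and (3) $\Longrightarrow$ (2) $\Longrightarrow$ (1) is clear.

(1) $\Longrightarrow$ (4). Replacing $T'$ by $-T'$ reverses $m(T')$, so by Proposition~\ref{prop-invariant} we may assume that $m(T')=\gamma m(T)$ for some $\gamma>0$. The polynomial $p_T$ is monic with $r$ simple real roots. So it has one critical point between each pair of consecutive roots, and its $i$th critical value is $(-1)^{r-i}m_i(T)$. The same is true for $T'$, and hence $p_{T'}$ and $\gamma p_T$ have the same critical values. By Davis's theorem, their roots are related by an affine map.
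\end{proof}

Davis's theorem is not needed to obtain a continuum, since in the smallest case the invariant can be read off directly. By allowing non-real eigenvalues we can also keep the coadjoint orbits fixed.

\begin{cor}\label{cor-continuum}
There is a continuum of $12$-dimensional simply connected nilpotent Lie groups which have homeomorphic duals and pairwise Morita inequivalent $C^*$-algebras. In dimension $16$ there is such a continuum whose Lie algebras have a common underlying vector space and the same coadjoint orbits.
\end{cor}

\begin{proof}
For $0\leq t<2$, let $T$ be a diagonal matrix with $p_T(s)=s^3-3s+t$. Then $m(T)=(2+t,2-t)$, and the first assertion follows from Propositions~\ref{prop-homeo} and~\ref{prop-invariant}.

For the second, take $a\geq0$ and
\[
T_a=\diag(-1,0,1)\oplus\begin{pmatrix}a&-1\\1&a\end{pmatrix}.
\]
The last block of $w-zT_a$ is invertible unless $z=w=0$. So the range and kernel of $w-zT_a$ do not depend on $a$, and neither do the fibres of $\kappa$. We have $p_{T_a}(s)=(s^3-s)((s-a)^2+1)$. The ratio $m_1(T_a)/m_2(T_a)$ is continuous in $a$, equals $1$ at $a=0$, and exceeds $1$ for $a>0$. It therefore takes a continuum of values greater than $1$, and Proposition~\ref{prop-invariant} applies.
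\end{proof}

\section{Two-step groups}

The groups $G_T$ are four-step nilpotent, and the cubics were needed to produce two different rates. If we drop them, then $K$-theory still detects the sign changes of the determinant. This is a discrete invariant, but it is enough to give a pair of examples in the lowest possible step.

For a real $4\times4$ matrix $T$, let $H=\R^4$ act on $X=\R^2\times\R^4$ by
\[
v\cdot(z,w,\beta)=(z,w,\beta+(w-zT)v),
\]
and let $N_T=X^*\rtimes H$. This is a two-step nilpotent group of dimension $10$.

\begin{prop}\label{prop-twostep}
Let
\[
T_1=\begin{pmatrix}0&0\\0&1\end{pmatrix}\oplus\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{and}\quad T_2=\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Then $N_{T_1}$ and $N_{T_2}$ have homeomorphic duals, but their $C^*$-algebras are not Morita equivalent.
\end{prop}

\begin{proof}
For $T=T_1$ and $T=T_2$ alike, $w-zT$ is invertible off the lines $w=0$ and $w=z$. On each of these lines, away from the origin, it has a constant one-dimensional kernel and a constant three-dimensional range. The two kernels are distinct, and so are the two ranges. Hence linear changes of the coordinates $\beta$ and $\chi$ match up the fibres of $\kappa$, and the duals are homeomorphic.

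The map $\zeta=(z,w):\hat N_T\to\R^2$ is a continuous open surjection. If $\xi_k\to\xi$ in $\R^2$ and the $\xi_k$ lie off the two lines, then the points $\zeta^{-1}(\xi_k)$ converge to every point of $\zeta^{-1}(\xi)$. So two points of $\hat N_T$ are inseparable if and only if they have the same image under $\zeta$. The fibre $\zeta^{-1}(\xi)$ is a single point exactly when $\xi$ lies in one of the four sectors. Thus an isomorphism $\theta:C^*(N_{T_1})^s\to C^*(N_{T_2})^s$ would induce a homeomorphism $g$ of $\R^2$ which permutes the sectors.

For a sector $S$, the substitution $\beta\mapsto(w-zT)^{-1}\beta$ identifies the ideal $I_S=C_0(S\times\R^4)\rtimes H$ with $C_0(S)\otimes\K(L^2(\R^4))$. Let $e_S\in K_0(I_S)\cong\Z$ be the Bott generator for the standard orientation of $S$. Every $C_0(S)$-linear automorphism of $C_0(S)\otimes\K$ is inner, because $H^2(S;\Z)=0$ \cite[Theorem~5.42]{RW}. It follows that $\theta_*(e_S)=\deg(g)\,e_{g(S)}$.

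Connes's Thom isomorphism \cite{Connes} identifies $K_0(C_0(Y)\rtimes\R^4)$ with $K_0(C_0(Y))$, naturally for equivariant homomorphisms. In particular, $K_0(C^*(N_T))\cong K_0(C_0(\R^6))\cong\Z$. The substitution above preserves or reverses orientation according to the sign of $\det(w-zT)$ on $S$. So the image of $e_S$ in $\Z$ is this sign, up to an overall sign which is independent of $S$. Now $\det(w-zT_2)=w^2(w-z)^2$, so the four images agree for $T_2$. But $\det(w-zT_1)=w(w-z)(w^2+z^2)$ takes both signs, so they do not agree for $T_1$. Hence there is no such $\theta$.
\end{proof}

We have not determined the least dimension in which \cite[Problem~6.1]{BB25} has a positive answer. Nor do we know whether a single dual can belong to infinitely many two-step groups with inequivalent $C^*$-algebras.

\end{document}
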